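\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2019}
\usepackage{xspace,amsmath,amssymb}
\nolinenumbers
\hideLIPIcs

\newcommand{\cli}{\textsc{Maximum Clique}\xspace}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}

\title{Approximating Maximum Clique in Intersection Graphs of Convex Sets}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Approximating Maximum Clique in Intersection Graphs of Convex Sets}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ convex sets in the plane, we look for a largest subfamily of pairwise intersecting sets.
We show that, for every $\varepsilon>0$, this problem has a deterministic polynomial-time $n^{\varepsilon}$-approximation.
In quasi-polynomial time we find a clique of size $\omega^{1-O(1/\log\log\omega)}$, where $\omega$ is the optimum.
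Nothing is assumed about the shape, the fatness or the description complexity of the sets.
Earlier methods give the ratio $O(n^{4/5})$ in this generality.

The graphs in question have unbounded VC-dimension, and we prove that shrinking the sets to segments can cost a factor $\Omega(\sqrt n)$.
Our algorithms work directly with support functions.
They rest on a single geometric fact: all the convex sets whose support function alternates with that of a given set, at four given directions, have a common point.
We deduce that in a clique without a heavily covered point, a constant fraction of the sets splits into small groups that can be searched for independently.
\end{abstract}

\section{Introduction}

The \emph{intersection graph} of a family of sets has one vertex per set, two vertices being adjacent if the sets meet.
On such a graph, \cli asks for as many pairwise intersecting sets as possible.
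On general graphs it is NP-hard to approximate within $n^{1-\varepsilon}$~\cite{Zuckerman07}.
We study how much easier it becomes when the sets are convex and lie in the plane.

Most of what is known concerns particular shapes.
The problem is polynomial-time solvable for unit disks~\cite{Clark90} and has an efficient approximation scheme for disks~\cite{Bonamy21}.
Bonnet, Grelier and Miltzow~\cite{BGM20} carried the first result over to translates of a convex set, and the second to homothets of a centrally symmetric one.
They also showed how quickly tractability is lost: mixing unit disks with axis-parallel rectangles makes the problem APX-hard.
It is also APX-hard for ellipses and for triangles~\cite{Ambuhl05}, and NP-hard for segments~\cite{Cabello13}.
Constant-factor approximations exist for ellipses of bounded aspect ratio~\cite{Ambuhl05} and, more generally, for convex sets of subquadratic union complexity~\cite{Keller18}.
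In both cases the reason is that a bounded number of points pierce any clique.

For thin objects this reason disappears, since a clique may have no three sets with a common point, and the published guarantees are much weaker.
For curves that pairwise cross at most $c$ times, Fox and Pach~\cite{Fox11} approximate the independence number within $n^{\varepsilon}$ for every $\varepsilon>0$, but the clique number only within $n^{1-\varepsilon_c}$ for some $\varepsilon_c>0$.\footnote{A remark in~\cite{Cabello13} quotes $n^{\varepsilon}$ for both problems. For cliques we follow the statement in~\cite{Keil25}.}
Keil and Mondal~\cite{Keil25} report this as the best ratio for segments, and obtain $O(n^{3/4})$ for segments grounded on a line.
For arbitrary convex sets, Larman et al.~\cite{Larman94} proved that the disjointness relation is a union of four partial orders.
Removing long chains from these orders, in the manner of Boppana and Halld\'orsson~\cite{Boppana92}, yields the ratio $O(n^{4/5})$.
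We know of no better bound for this class.

\paragraph*{Our results}

We show that convexity alone brings the ratio below every power of $n$.
The sets are given as polygons with arbitrarily many vertices, which is no restriction on the graph (see \cref{sec:prelim}).

\begin{theorem}\label{thm:poly}
For every $\varepsilon>0$, \cli on $n$ convex sets in the plane has a deterministic polynomial-time $n^{\varepsilon}$-approximation.
\end{theorem}

\begin{theorem}\label{thm:quasi}
Given $n$ convex sets in the plane with clique number $\omega$, a clique of size $\omega^{1-O(1/\log\log\omega)}$ can be found deterministically in quasi-polynomial time.
In particular, the approximation ratio is $n^{O(1/\log\log n)}$.
\end{theorem}

\Cref{thm:poly} extends to weighted cliques and to partitions into cliques (\cref{cor:more}).
Both algorithms use the geometric representation, and the degree of the polynomial in \cref{thm:poly} is $2^{O(1/\varepsilon^2)}$.
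We prove no new hardness result, and we do not address the exact complexity of the problem on disks, which is the question motivating~\cite{BGM20}.

\paragraph*{Why convex sets need their own argument}

Objects described by a bounded number of real parameters, such as segments or ellipses, give only $2^{O(n\log n)}$ graphs on $n$ vertices, and come with cuttings and bounded VC-dimension.
Convex sets give far more.
Pach, Reed and Yuditsky~\cite{Pach20} showed that they represent every graph whose vertices can be partitioned into four cliques, and almost every string graph.

One might hope that a clique without a heavily covered point behaves like a clique of segments.
In \cref{sec:triangles} we show that this fails already for triangles.
There are $n$ pairwise intersecting triangles, no three with a common point, of which only $O(\sqrt n)$ can be shrunk to pairwise intersecting segments.

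\paragraph*{Our approach}

Two convex sets $A$ and $B$ are disjoint exactly when, for some direction $d$, the support function of $A$ is too small at $d$ compared with that of $B$ at $-d$.
We guess a threshold function lying slightly above the lower envelope of the support functions of an optimum clique.
After a simple filtering, two sets can be disjoint only if they dip below the threshold in opposite directions.

Suppose that no point lies in many sets of the clique, since otherwise that point is a good solution.
We cut the circle of directions into sectors and prove two facts.
Almost every set of the clique dips in at most seven sectors.
The pairs of sectors in which many sets dip on both sides form an outerplanar graph.
Labeling the sectors at random then keeps a constant fraction of the clique and splits the instance into arbitrarily small groups, with no non-edge between different groups.
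The fraction does not depend on how small the groups are, so recursing on them gives the ratio $n^\varepsilon$.

Several ingredients have precedents.
Treating convex sets as an arrangement of support curves is classical, see for instance~\cite{Dobbins14}.
Our way of guessing the threshold imitates the construction of cuttings from slabs with few crossings~\cite{Matousek90}.
The case distinction on the existence of a heavily covered point appears in work on piercing problems~\cite{Keller18,Rubin26}.

\paragraph*{Organization of the paper}

\Cref{sec:prelim} fixes the notation and discretizes the directions.
\Cref{sec:alternation} proves the geometric lemma.
\Cref{sec:thresholds} uses it to list a constant number of candidate thresholds, and \cref{sec:splitting} uses it again to split a clique.
The two algorithms are in \cref{sec:algorithms}, and the example with triangles is in \cref{sec:triangles}.

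\section{Preliminaries}\label{sec:prelim}

\paragraph*{Sets and graphs}

We write $[m]=\{1,\ldots,m\}$, and logarithms are in base 2.
A \emph{clique} of a family $\G$ is a subfamily of pairwise intersecting sets, and $\omega(\G)$ is the largest size of a clique.
The \emph{depth} $\Delta(\G)$ is the largest number of sets of $\G$ with a common point.

A graph on $[m]$ with no two edges $ij$ and $i'j'$ such that $i<i'<j<j'$ is outerplanar.
Every outerplanar graph has a vertex of degree at most 2, so its vertices can be ordered in such a way that each has at most two earlier neighbors.

\paragraph*{The input}

The input $\F$ consists of $n$ convex polygons with rational vertices.
Any finite family of nonempty convex sets can be turned into polygons with the same intersection graph.
Indeed, pick a point in each set and in each nonempty pairwise intersection, and replace each set by the convex hull of the picked points that it contains.

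We may assume that \emph{every polygon has nonempty interior and no two polygons share a vertex}.
For this, add to the $i$-th polygon the square $[-\rho_i,\rho_i]^2$, with $\rho_i>0$ small enough to keep disjoint polygons disjoint.
Only polynomially many values of $\rho_i$ create a vertex shared with an earlier polygon, and we avoid them.

The depth of a family of polygons is attained at a vertex or at a crossing of two edges.
So for every $\G\subseteq\F$, a clique of size $\Delta(\G)$ can be found in polynomial time.
Running times below omit a factor polynomial in the size of the input.

\paragraph*{Geometric notations}

A \emph{direction} is a nonzero vector of $\mathbb R^2$.
The \emph{support function} of a polygon $A$ is $\sigma_A(d)=\max_{x\in A}\langle x,d\rangle$.
It is convex and positively homogeneous.
Two convex polygons $A$ and $B$ are disjoint if and only if some direction $d$ satisfies
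\begin{equation}\label{eq:sep}
\sigma_A(d)+\sigma_B(-d)<0.
\end{equation}

Such directions form an open set.
We can therefore compute a nonempty set $D=-D$ of $O(n^2)$ directions with the following properties.
For every disjoint pair $A,B\in\F$, some $d\in D$ satisfies~\eqref{eq:sep}.
No direction of $D$ is horizontal, or a positive multiple of another one, or orthogonal to a line through two vertices of the input.
In particular $\sigma_A(d)\neq\sigma_B(d)$ for $d\in D$ and distinct $A,B\in\F$.
The same set $D$ is used for all subfamilies of $\F$.

Let $D^+$ consist of the directions of $D$ that point upward.
We list $D$ counterclockwise, first $D^+$ and then $-D^+$.
An \emph{interval} is a set of consecutive elements of this list.
An \emph{arc system} consists of the parts of a partition of $D^+$ into intervals, together with their negatives.
Its members are called \emph{arcs}.

\section{Alternating sets have a common point}\label{sec:alternation}

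Four distinct directions $d_1,d_2,d_3,d_4\in D$ cut the circle of directions into four open \emph{gaps}.
We say that $A$ \emph{alternates with $B$ at $d_1,\ldots,d_4$} if $\sigma_A(d_i)>\sigma_B(d_i)$ for every $i\in[4]$, and each gap contains a direction $e$ with $\sigma_A(e)<\sigma_B(e)$.
The directions $e$ may depend on $A$.

\begin{lemma}\label{lem:alternation}
Fix $B\in\F$ and four distinct directions $d_1,\ldots,d_4\in D$.
All the sets of $\F$ that alternate with $B$ at $d_1,\ldots,d_4$ have a common point.
\end{lemma}

\begin{proof}
Let $f_i(x)=\langle x,d_i\rangle-\sigma_B(d_i)$.
Four affine functions on the plane are linearly dependent, so we can fix a nontrivial identity $\sum_i\lambda_if_i=0$.

Let $A$ alternate with $B$, and choose $q_i\in A$ with $f_i(q_i)>0$.
We claim that
\begin{equation}\label{eq:signs}
f_j(q_i)\leqslant 0<f_i(q_i)\qquad\text{for all } j\neq i.
\end{equation}
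The set $W=\{d\in\mathbb R^2 \mid \langle q_i,d\rangle>\sigma_B(d)\}$ is convex, is closed under positive scaling, contains $d_i$, and does not contain $0$.
Suppose that it also contains $d_j$.
Then $d_i$ and $d_j$ are not opposite, and $W$ contains all the directions in the smaller angle between them.
So $W$ contains a whole gap.
But this gap has a direction $e$ with $\langle q_i,e\rangle\leqslant\sigma_A(e)<\sigma_B(e)$, a contradiction.
This proves~\eqref{eq:signs}.

All the $f_i$ are negative at an interior point of $B$.
Hence some $\lambda_i$ is positive and some is negative.
If $\lambda_i$ were the only positive coefficient, then $\sum_j\lambda_jf_j(q_i)>0$ by~\eqref{eq:signs}, which is impossible.
Likewise there cannot be only one negative coefficient.
So two coefficients are positive and two are negative.
We multiply each $f_i$ by $|\lambda_i|$ and permute the indices so that
\[f_1+f_3=f_2+f_4.\]
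This preserves~\eqref{eq:signs} and does not depend on $A$.

Consider the affine map
\[\Phi=(f_1-f_2,\ f_1-f_4)=(f_4-f_3,\ f_2-f_3)\]
from $\mathbb R^2$ to $\mathbb R^2$.
By~\eqref{eq:signs}, the coordinates of $\Phi(q_1),\Phi(q_2),\Phi(q_3),\Phi(q_4)$ have the strict signs $(+,+)$, $(-,+)$, $(-,-)$, $(+,-)$.
Four points in the four open quadrants are not collinear, and their convex hull contains the origin.
So $\Phi$ is a bijection, and $\Phi^{-1}(0)\in\operatorname{conv}\{q_1,\ldots,q_4\}\subseteq A$.
The point $\Phi^{-1}(0)$ is the same for every~$A$.
\end{proof}

\section{A short list of thresholds}\label{sec:thresholds}

A \emph{threshold} on a set $J\subseteq D$ is a function $g:J\to\mathbb R\cup\{+\infty\}$.
A polygon $A$ \emph{dips at} $d\in J$ if $\sigma_A(d)<g(d)$, and it \emph{dips in} $S\subseteq J$ if it dips at some $d\in S$.
The threshold is \emph{valid} for a nonempty family $\K$ if $g(d)\geqslant\min_{B\in\K}\sigma_B(d)$ for every $d\in J$.

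We want a valid threshold below which few sets of an unknown clique dip.
The next lemma provides a constant number of candidates.

\begin{lemma}\label{lem:thresholds}
Let $1/\theta\geqslant 7$ be an integer and $t=4/\theta^3$.
Let $\G\subseteq\F$ consist of $m\geqslant1$ sets, with $\Delta(\G)\leqslant m/t^5$.
One can compute in polynomial time an arc system with at most $4t$ arcs, and for each arc $J$ a list of at most $1/\theta$ pairs $(g,\mathcal Z)$, such that the following holds.
\begin{enumerate}
\item Each $g$ is a threshold on $J$, equal to $+\infty$ or to $\sigma_Q$ for some $Q\in\G$. Each $\mathcal Z$ is a subfamily of $\G$ of size at most $7\theta m$, called a \emph{band}.
\item For every nonempty $\K\subseteq\G$ and every arc $J$, the list of $J$ has a pair $(g,\mathcal Z)$ such that $g$ is valid for $\K$ and every set of $\K$ that dips in $J$ belongs to $\mathcal Z$.
\end{enumerate}
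\end{lemma}

\begin{proof}
An unordered pair $\{A,B\}\subseteq\G$ is \emph{swapped} in an interval if $\sigma_A-\sigma_B$ takes both signs on it.
No pair is swapped in a singleton.
Going through the list $D$, we greedily cut it into maximal intervals $J_1,J_2,\ldots$ in each of which at most $\theta^3m^2$ pairs are swapped.

We claim that there are fewer than $2t$ intervals.
Suppose not.
For $s\in[t]$, let $I_s$ be $J_{2s-1}$ together with the first direction of $J_{2s}$, and let $a_s$ be the first direction of $I_s$.
The intervals $I_s$ are disjoint, and by maximality more than $\theta^3m^2$ pairs are swapped in each.
Call an ordered pair $(A,B)$ \emph{active at $s$} if $\{A,B\}$ is swapped in $I_s$ and $\sigma_A(a_s)>\sigma_B(a_s)$.
There are more than $t\theta^3m^2=4m^2$ triples $(A,B,s)$ with $(A,B)$ active at $s$.
The pairs that are active at most three times account for at most $3m^2$ triples.
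So more than $m^2/t$ ordered pairs are active at least four times.
By the pigeonhole principle there are a set $B$, indices $s_1<s_2<s_3<s_4$, and more than $m/t^5$ sets $A$ such that $(A,B)$ is active at all four indices.
Each such $A$ alternates with $B$ at $a_{s_1},\ldots,a_{s_4}$, since $I_{s_i}\setminus\{a_{s_i}\}$ lies in the gap that follows $a_{s_i}$.
By \cref{lem:alternation}, $\Delta(\G)>m/t^5$, a contradiction.

We now cut $D^+$ wherever the greedy partition cuts $D^+$, and opposite to wherever it cuts $-D^+$.
This gives an arc system with at most $4t$ arcs.
Each arc lies in a greedy interval, so at most $\theta^3m^2$ pairs are swapped in it.

Fix an arc $J$, and sort $\G$ increasingly by the value of the support function at the first direction of $J$.
At most $2\theta m$ sets belong to more than $\theta^2m$ pairs swapped in $J$.
Call the other sets \emph{steady}.
Let $b=\lfloor2\theta m\rfloor+1$.
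Since $\Delta(\G)\geqslant1$, we have $m\geqslant t^5\geqslant1/\theta$, and so $b\leqslant3\theta m$.
Cut the sorted list into blocks of $b$ sets and a last, possibly empty, block of fewer sets.
Choose one steady set in each full block.
We obtain \emph{pivots} $Q_1,\ldots,Q_p$ in increasing order, with $1\leqslant p\leqslant1/(2\theta)$.
Let $\mathcal X$ be the family of sets that form a swapped pair with some pivot.
Then $|\mathcal X|\leqslant p\theta^2m\leqslant\theta m$.

For $i\in[p]$ let $g_i=\sigma_{Q_i}$, and let $g_{p+1}=+\infty$.
For $i\in[p+1]$, let $\mathcal Z_i$ consist of $\mathcal X$ and the sets strictly between $Q_{i-1}$ and $Q_i$ in the sorted list.
Here $Q_0$ and $Q_{p+1}$ are symbols placed before and after the whole list.
We have $|\mathcal Z_i|\leqslant\theta m+2b\leqslant7\theta m$.
The pairs $(g_i,\mathcal Z_i)$ form the list of $J$.

It remains to check the second item.
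If $\K\subseteq\mathcal X$, the pair with $i=p+1$ works.
Otherwise let $B$ be the first set of $\K\setminus\mathcal X$ in the sorted list, and choose $i$ such that $B$ comes after $Q_{i-1}$ but not after $Q_i$.
Since $B\notin\mathcal X$, we have $\sigma_B\leqslant g_i$ on all of $J$, so $g_i$ is valid.
Let $A\in\K\setminus\mathcal X$ dip in $J$.
As $A$ is swapped with no pivot, it comes strictly before $Q_i$.
By the choice of $B$ it comes after $Q_{i-1}$.
So $A\in\mathcal Z_i$.
\end{proof}

\section{Splitting a clique}\label{sec:splitting}

We first describe the objects that our algorithms enumerate.

\begin{definition}\label{def:plan}\normalfont
A \emph{plan} consists of a threshold $g$ on $D$, a partition of $D^+$ into consecutive intervals $S_1,\ldots,S_R$, and a \emph{label} in $\{+,-\}\cup[R]$ for each index $i\in[R]$.
The $2R$ intervals $S_i$ and $-S_i$ are the \emph{sectors}.
An index $i$ is \emph{double} for a polygon $A$ if $A$ dips both in $S_i$ and in $-S_i$.
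We say that $A$ \emph{obeys} the plan if the following conditions hold.
\begin{description}
\item[(P1)] $\sigma_A(-d)+g(d)\geqslant0$ for every $d\in D$.
\item[(P2)] If $A$ dips in $S_i$ but not in $-S_i$, then $i$ has label $+$. If $A$ dips in $-S_i$ but not in $S_i$, then $i$ has label $-$.
\item[(P3)] If $A$ has double indices, then they all have the same label $j\in[R]$, and $j$ is one of them.
\end{description}
An obeying polygon belongs to \emph{group $j$}, with $j$ as in (P3), or to \emph{group $0$} if it has no double index.
\end{definition}

\begin{lemma}\label{lem:sound}
If two disjoint sets of $\F$ obey a plan, then they belong to the same group, and it is not group~$0$.
Hence the union of group $0$ and of one clique from each other group is a clique.
\end{lemma}

\begin{proof}
Let $A,B$ be disjoint, and let $d\in D$ satisfy~\eqref{eq:sep}.
Exchanging $A$ and $B$ if needed, we may assume that $d\in D^+$, say $d\in S_i$.
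By (P1) for $B$, we have $\sigma_A(d)<-\sigma_B(-d)\leqslant g(d)$.
By (P1) for $A$, we have $\sigma_B(-d)<-\sigma_A(d)\leqslant g(-d)$.
So $A$ dips in $S_i$, and by (P2) and (P3) the label of $i$ is not~$-$.
Similarly $B$ dips in $-S_i$, and the label is not~$+$.
The label is thus a number $j$.
By (P2), the index $i$ is double for both $A$ and $B$, so both are in group $j$.
\end{proof}

The next lemma is the core of the paper.
Its point is that the constant $C:=2\cdot5^7$ does not depend on $r$.

\begin{lemma}\label{lem:split}
Let $r$ be a positive integer and $\delta=(16r)^{-10}$.
Let $\K\subseteq\F$ be a clique of size $k\geqslant 1$ with $\Delta(\K)\leqslant\delta k$.
Suppose we are given an arc system and a threshold $g$ on $D$, valid for $\K$, such that at most $\delta k$ sets of $\K$ dip in each arc.
Then there is a plan with threshold $g$, whose sectors are unions of arcs, such that
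\begin{itemize}
\item at least $k/C$ sets of $\K$ obey it, and
\item each group other than group $0$ contains at most $2k/r$ sets of $\K$.
\end{itemize}
\end{lemma}

\begin{proof}
We go through the arcs of $D^+$ in order.
We add arcs to the current sector $S_i$ until the family $\K_i$ of sets of $\K$ that dip in $S_i\cup-S_i$ has size at least $k/r$, and then start a new sector.
This gives $S_1,\ldots,S_R$ with
\[|\K_i|\geqslant k/r\ \text{ for } i<R,\qquad |\K_i|\leqslant k/r+2\delta k\leqslant2k/r\ \text{ for all } i.\]

\medskip\noindent\textbf{Interleaved sectors.}
We start with the following claim.
\begin{description}
\item[$(*)$] Let $T_1,\ldots,T_8$ be distinct sectors in cyclic order. Let $\mathcal A$ consist of the sets of $\K$ that dip in each of $T_1,T_3,T_5,T_7$, and $\mathcal B$ of those that dip in each of $T_2,T_4,T_6,T_8$. Then $\min(|\mathcal A|,|\mathcal B|)\leqslant9\delta k$.
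\end{description}
For each $A\in\mathcal A$ and $i\in[4]$, fix a direction $e_i(A)\in T_{2i-1}$ at which $A$ dips.
For each $B\in\mathcal B$, fix similarly $d_i(B)\in T_{2i}$.
Call $(A,B)\in\mathcal A\times\mathcal B$ \emph{bad} if $B$ dips at some $e_i(A)$, or $A$ dips at some $d_i(B)$.
At most $\delta k$ sets of $\K$ dip at any one direction, so there are at most $4\delta k(|\mathcal A|+|\mathcal B|)$ bad pairs.
If $(A,B)$ is not bad, then
\[\sigma_A<g\leqslant\sigma_B\ \text{ at each } e_i(A),\qquad \sigma_B<g\leqslant\sigma_A\ \text{ at each } d_i(B).\]
So $A$ alternates with $B$ at $d_1(B),\ldots,d_4(B)$.
By \cref{lem:alternation}, for a given $B$ this happens for at most $\Delta(\K)\leqslant\delta k$ sets $A$.
Therefore
\[|\mathcal A|\,|\mathcal B|\leqslant4\delta k|\mathcal A|+5\delta k|\mathcal B|\leqslant9\delta k\max(|\mathcal A|,|\mathcal B|),\]
which proves $(*)$.

\medskip\noindent\textbf{Few sets dip in eight sectors.}
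By $(*)$, at most $9\delta k$ sets of $\K$ dip in each of eight given sectors.
So, for any collection of at most $16r$ sectors, the number of sets of $\K$ that dip in eight or more of them is at most
\begin{equation}\label{eq:eight}
(16r)^8\cdot9\delta k=\frac{9k}{256r^2}.
\end{equation}
Suppose that $R>8r$.
Applying~\eqref{eq:eight} to $\pm S_1,\ldots,\pm S_{8r}$ gives
\[8k\leqslant\sum_{i=1}^{8r}|\K_i|\leqslant7k+8r\cdot\frac{9k}{256r^2}<8k,\]
which is absurd.
So $R\leqslant8r$, and~\eqref{eq:eight} applies to the collection of all sectors.
In particular, at most $k/4$ sets of $\K$ dip in more than seven sectors.

\medskip\noindent\textbf{Double indices form an outerplanar graph.}
Let $H$ be the graph on $[R]$ in which distinct $i,j$ are adjacent if both are double for more than $9\delta k$ common sets of $\K$.
If $i<i'<j<j'$, then the sectors
\[S_i,\ S_{i'},\ S_j,\ S_{j'},\ -S_i,\ -S_{i'},\ -S_j,\ -S_{j'}\]
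are in cyclic order.
By $(*)$, the pairs $ij$ and $i'j'$ are not both edges.
So $H$ is outerplanar.

Call a set of $\K$ \emph{regular} if it dips in at most seven sectors and its double indices are pairwise adjacent in $H$.
The second condition fails for at most $R^2\cdot9\delta k\leqslant k/4$ sets.
So at least $k/2$ sets of $\K$ are regular.

\medskip\noindent\textbf{Choosing the labels.}
Order the vertices of $H$ so that each has at most two earlier neighbors.
Each index $i$ picks its label independently and uniformly among $+$, $-$, $i$, and the earlier neighbors of $i$.
These are at most five options.

Let $A\in\K$ be regular.
For every $d\in D$, validity gives a set $B\in\K$ with $g(d)\geqslant\sigma_B(d)$.
Since $A$ meets $B$, we have $\sigma_A(-d)+g(d)\geqslant\sigma_A(-d)+\sigma_B(d)\geqslant0$.
So (P1) always holds.
If $A$ has double indices, let $j$ be the earliest one.
Then $j$ is an available label for each of them, because they are pairwise adjacent.
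Thus (P2) and (P3) hold as soon as at most seven indices each pick one prescribed available label.
This has probability at least $5^{-7}$.

By linearity of expectation, some choice of labels is obeyed by at least $5^{-7}k/2=k/C$ sets of $\K$.
Finally, by (P3), the sets of $\K$ in a group $j\neq0$ all belong to $\K_j$, so there are at most $2k/r$ of them.
\end{proof}

\section{The approximation algorithms}\label{sec:algorithms}

\paragraph*{Polynomial time}

The algorithm covers three situations.
Some point lies in many sets, or some band contains a noticeable part of the optimum, or one of constantly many plans splits the optimum.

\begin{proof}[Proof of \cref{thm:poly}]
We may assume that $1/\varepsilon\geqslant2$ is an integer.
We set
\[s=(2C)^{1/\varepsilon},\qquad r=s^2,\qquad \delta=(16r)^{-10},\qquad \theta=\delta^{1/\varepsilon}/7,\qquad t=4/\theta^3.\]
Note that $s\geqslant4C$ and $t^5\geqslant1/\delta\geqslant s$.
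On a family $\G\subseteq\F$ of $m\geqslant 1$ sets, the algorithm does the following.
\begin{enumerate}
\item Compute a clique of size $\Delta(\G)$. If $\Delta(\G)>m/t^5$, return it.
\item Apply \cref{lem:thresholds} to $\G$, and recursively compute a clique in each nonempty band.
\item Enumerate the plans whose sectors are unions of arcs and whose threshold agrees, on each arc, with a threshold from the list of that arc. For each plan, form the groups of the obeying sets of $\G$. Recursively compute a clique in each nonempty group $j\neq0$ that has at most $m/s$ sets. Take the union of these cliques and of group $0$.
\item Return the largest clique found.
\end{enumerate}
The unions formed in step 3 are cliques by \cref{lem:sound}.
There are $2^{O(t\log t)}$ recursive calls, each on at most $m/2$ sets.
The running time is therefore $n^{O(t\log t)}$, and $t=2^{O(1/\varepsilon^2)}$.

We show by induction on $m$ that the output has size at least
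\[\frac{\omega(\G)}{t^5m^{\varepsilon}}.\]
Let $\K$ be a maximum clique of $\G$, and $k=|\K|$.
If $\Delta(\G)>k/t^5$, the clique of step 1 is large enough.
So assume that $\Delta(\G)\leqslant k/t^5$.
Then the algorithm does not stop at step 1, and we have $m\geqslant t^5$ and $\Delta(\K)\leqslant\delta k$.

Suppose that some band contains more than $\delta k$ sets of $\K$.
By induction, step 2 finds a clique of size at least
\[\frac{\delta k}{t^5(7\theta m)^{\varepsilon}}=\frac{k}{t^5m^{\varepsilon}}.\]

Otherwise every band contains at most $\delta k$ sets of $\K$.
On each arc, take the threshold that \cref{lem:thresholds} provides for $\K$.
Together they form a threshold on $D$ that is valid for $\K$, and at most $\delta k$ sets of $\K$ dip in each arc.
Consider the plan given by \cref{lem:split}, which is among those of step 3.
The groups are disjoint, so fewer than $s$ of them have more than $m/s$ sets.
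The groups that the algorithm ignores thus contain at most $s\cdot2k/r=2k/s\leqslant k/(2C)$ sets of $\K$.
Hence group $0$ and the groups on which it recurses contain at least $k/(2C)$ sets of $\K$ in total.

If one of these groups contains $k'$ sets of $\K$, it contributes at least $k'/(t^5(m/s)^{\varepsilon})$ sets to the union.
For $j\neq0$ this is the induction hypothesis.
For group $0$ it holds because the whole group is taken and $m\geqslant s$.
The union therefore has size at least
\[\frac{k}{2C}\cdot\frac{s^{\varepsilon}}{t^5m^{\varepsilon}}=\frac{k}{t^5m^{\varepsilon}},\]
which completes the induction.

We have obtained the ratio $t^5n^{\varepsilon}$.
To remove the constant factor, run the algorithm with $\varepsilon/2$ instead of $\varepsilon$, and solve instances of bounded size by exhaustive search.
\end{proof}

\begin{corollary}\label{cor:more}
For every $\varepsilon>0$, \textsc{Maximum Weight Clique} and \textsc{Minimum Clique Cover} on $n$ convex sets in the plane have polynomial-time $n^{\varepsilon}$-approximations.
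\end{corollary}

\begin{proof}
Let $W>0$ be the largest weight.
Discarding the sets of weight below $W/(2n)$ loses at most half of the optimum.
The remaining sets fall into $O(\log n)$ classes in which the weights differ by a factor at most 2.
Applying \cref{thm:poly} with $\varepsilon/2$ to each class and keeping the heaviest output gives the ratio $O(n^{\varepsilon/2}\log n)$.

For the clique cover, we repeatedly remove the clique found by \cref{thm:poly} with $\varepsilon/2$.
If $c$ cliques cover $\F$, each round removes at least a fraction $1/(cn^{\varepsilon/2})$ of the remaining sets.
So there are $O(cn^{\varepsilon/2}\log n)$ rounds.
Both ratios are at most $n^\varepsilon$ unless $n$ is bounded, in which case we use exhaustive search.
\end{proof}

\paragraph*{Quasi-polynomial time}

With more time we can guess arcs and pivots adapted to the clique itself.
The recursion on bands is then unnecessary, and $r$ may grow with the instance.

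\begin{proof}[Proof of \cref{thm:quasi}]
Let $r\geqslant4$ be an integer, $\delta=(16r)^{-10}$, $\theta=\delta/7$ and $t=4/\theta^3=O(r^{30})$.
Call a plan \emph{simple} if there is an arc system with at most $4t$ arcs such that the sectors are unions of arcs, and on each arc the threshold is $+\infty$ or $\sigma_Q$ for some $Q\in\F$.
Since $|D|=O(n^2)$, the simple plans can be enumerated in time $n^{O(t\log t)}$.

We define procedures $P_0,P_1,\ldots$ on subfamilies $\G\subseteq\F$.
Each first computes a clique of size $\Delta(\G)$.
For $h\geqslant1$, the procedure $P_h$ also goes through all simple plans.
For each, it runs $P_{h-1}$ on every group $j\neq0$ of $\G$, and takes the union of the outputs and of group $0$.
This is a clique by \cref{lem:sound}.
The largest clique found is returned.
The running time of $P_h$ is $n^{O(ht\log t)}$.

We claim that if $\G$ has a clique $\K$ of size $k\leqslant(r/2)^h$, then $P_h$ returns at least $k/(t^5C^h)$ sets.
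This is clear if $k=0$ or $\Delta(\K)>k/t^5$, which covers the case $h=0$.
Otherwise we apply \cref{lem:thresholds} with $\K$ in the role of both families.
Since bands have at most $7\theta k=\delta k$ sets, we get a valid threshold for which at most $\delta k$ sets of $\K$ dip in each arc.
Also $\Delta(\K)\leqslant k/t^5\leqslant\delta k$.
So \cref{lem:split} gives a simple plan obeyed by at least $k/C$ sets of $\K$, with at most $2k/r\leqslant(r/2)^{h-1}$ of them in each group $j\neq0$.
By induction, the union built for this plan has size at least $(k/C)/(t^5C^{h-1})$.
This proves the claim.

Now take $r=\max(4,\lceil\log\omega\rceil)$ and $h=\lceil\log\omega/\log(r/2)\rceil$.
The ratio achieved by $P_h$ on $\F$ is at most
\[t^5C^h=(\log\omega)^{O(1)}\cdot2^{O(\log\omega/\log\log\omega)}=\omega^{O(1/\log\log\omega)},\]
and the running time is $2^{\log^{O(1)}n}$.
As $\omega$ is unknown, we try all its $n$ possible values and keep the largest output.
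\end{proof}

\section{Triangles that cannot be shrunk to segments}\label{sec:triangles}

We finally justify the claim that cliques of small depth need not contain large cliques of segments.
In the example, the short side of each triangle crosses all the earlier triangles.

\begin{proposition}\label{prop:triangles}
For every $n$, there are pairwise intersecting triangles $T_1,\ldots,T_n$, no three with a common point, with the following property.
If $I\subseteq[n]$ and there are pairwise intersecting segments $\ell_i\subseteq T_i$ for $i\in I$, then $|I|\leqslant2\lceil\sqrt n\rceil+1$.
\end{proposition}

\begin{proof}
Let $\pi$ be a permutation of $[n]$ with no monotone subsequence longer than $\lceil\sqrt n\rceil$.
Put $N=n+1$, $L=7N^2$, $x_i=L^i$ and $a_i=\pi(i)/N$.
Let $T_i$ have the vertices $(x_i,0)$, $(x_i,x_i)$ and $(x_N,a_ix_N)$.
For $i<j$, the point $(x_j,a_ix_j)$ lies in both $T_i$ and $T_j$.

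Let $\varphi_i(x,y)=y-a_ix$.
Checking the three vertices shows that $|\varphi_i|\leqslant x_i$ on $T_i$.
Consider $i<j$ and a point $(x,y)\in T_i\cap T_j$.
Since $\varphi_j-\varphi_i=(a_i-a_j)x$ and $|a_i-a_j|\geqslant1/N$, we have
\[x_j\leqslant x\leqslant2Nx_j<x_{j+1}.\]
In particular, no three triangles have a common point.
Moreover $\varphi_j(x,y)$ has the sign of $a_i-a_j$, and absolute value at least $x_j/N-x_i\geqslant x_j/(2N)$.

Let $j\in I$ with $j\neq\max I$.
Suppose that $I$ contains $i,i'<j$ with $a_i<a_j<a_{i'}$.
The segment $\ell_j$ meets $T_i$ and $T_{i'}$.
So it has two points with abscissas in $[x_j,2Nx_j]$ at which the values of $\varphi_j$ differ by at least $x_j/N$.
It also meets a later triangle, at an abscissa at least $Lx_j$.
Thus $\ell_j$ is not vertical, and along it $\varphi_j$ is an affine function of $x$ whose slope has absolute value at least $1/(2N^2)$.
Then $\varphi_j$ varies on $\ell_j$ by at least $(L-2N)x_j/(2N^2)>2x_j$.
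This contradicts $|\varphi_j|\leqslant x_j$.

So, in the sequence $(\pi(i))_{i\in I}$, every term but the last is larger than all the earlier terms or smaller than all of them.
These terms split into an increasing and a decreasing subsequence of $\pi$, which gives the bound.
\end{proof}

\end{document}
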